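\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dark solitons of the quasi-1D Gross--Pitaevskii equation with time-dependent parameters beyond the integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known dark solitons of a quasi-one-dimensional condensate with modulated scattering length, gain and trap require these three controls to obey a Riccati equation. We replace that equation by inequalities. For every subsonic speed we prove that the Gross--Pitaevskii equation has a solution converging to the self-similar $\tanh$ profile in the energy norm. The rate is $\tau^{-1/2}$, where $\tau$ is the time measured in units of the inverse chemical potential. The controls may depart from the Riccati relation by an unbounded factor. When the effective coupling is a power $T^\alpha$ with $\alpha>-1$, such a soliton exists if and only if $\alpha>-2/3$, and the rate is optimal except in the integrable case $\alpha=0$. We apply the results to confining, expulsive and modulated traps. In a constant expulsive trap they give dark solitons with constant scattering length and no gain. With a sufficiently large constant gain they allow any bounded expulsive modulation of the trap.
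\end{abstract}

\noindent\emph{Keywords:} Bose--Einstein condensates; Gross--Pitaevskii equation; dark solitons; nonintegrable modulation.

\section{Introduction}

Dark solitons are produced and followed in elongated Bose--Einstein condensates with repulsive interactions \cite{Burger,Becker}. Three parameters of such a condensate can be varied in time: the scattering length, the rate at which atoms are fed in or lost, and the axial trap frequency. One would like to know which variations are compatible with a soliton that keeps its shape.

Rajendran, Muruganandam and Lakshmanan \cite{RML}, building on Refs.~\cite{PTK,SHB,Gurses,Kundu}, obtained families of such solitons by transforming the one-dimensional Gross--Pitaevskii (GP) equation into the integrable nonlinear Schr\"odinger equation. The transformation exists when the three controls satisfy a Riccati equation. The Painlev\'e test leads to the same equation \cite{ZLC}, and it underlies the subsequent exact constructions reviewed in Refs.~\cite{Suslov,KLM}. It is a severe restriction: once the trap and the gain are chosen, the scattering length is fixed up to two constants.

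Away from this condition, dark solitons have been studied by formal perturbation theory \cite{KY,ANHF,IPT}. That theory shows that a soliton whose width changes is accompanied by a long shelf of sound. The rigorous asymptotic stability theorems \cite{BGS,GS,HM1} concern constant coefficients. Holmer and Malik \cite{HM2} recently justified the adiabatic dynamics and the shelf for a different perturbation, a slowly varying momentum field. Their dynamical result covers nonzero speeds and times up to a logarithmic multiple of the slow time scale. For the coupling $1/T$, perturbations of a flat background were analysed in Ref.~\cite{BV}. We know of no result giving a dark soliton for infinite time when the departure from the Riccati relation is unbounded.

In this paper we prove such a result. We obtain
\begin{enumerate}
\item[(i)] solutions converging to a black or gray soliton of any prescribed speed, for controls subject only to inequalities (Theorem~\ref{t1});
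\item[(ii)] for power-law couplings, the optimal rate of convergence and the exact threshold for existence at that rate (Theorem~\ref{t2});
\item[(iii)] continuous ranges of parameters in place of isolated dark-soliton cases of Ref.~\cite{RML}.
\end{enumerate}
The solutions are constructed backward from large times, a scheme due to Merle \cite{Merle}. The main new ingredient is a corrected energy. Its growth rate is sharp for decreasing coupling, which is what allows us to reach the threshold. Bright solitons are not treated here.

Section~\ref{s2} removes the trap and the gain from the equation. Section~\ref{s3} states the theorems and constructs the solitons. Confining, expulsive and modulated traps are discussed in Secs.~\ref{s4}, \ref{s5} and \ref{s6}, and Sec.~\ref{s7} summarizes the results. Appendices~\ref{aA}--\ref{aC} prove the three estimates used in the construction, and Appendix~\ref{aD} proves the threshold.

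\section{Gross--Pitaevskii equation with gain or loss}\label{s2}

In the dimensionless variables of Ref.~\cite{RML}, a repulsive condensate obeys
\begin{equation}\label{gp}
i\Phi_t=-\tfrac12\Phi_{zz}+R(t)|\Phi|^2\Phi+\tfrac12\Omega^2(t)z^2\Phi+\tfrac i2\gamma(t)\Phi .
\end{equation}
We take $R>0$ of class $C^2$, $\gamma$ of class $C^1$, and $\Omega^2$ continuous and of either sign. Put $\tilde R=R\exp\int_0^t\gamma$.

\subsection{Transformation to an equation with a single coefficient}

Let $\ell>0$ solve $\ell_{tt}+\Omega^2\ell=0$ on $[0,t_*)$, where $t_*\le\infty$. The function $\ell$ describes the expansion or contraction of the background. Define
\begin{equation}\label{vars}
x=\frac z\ell,\qquad T=\int_0^t\frac{dt}{\ell^2},\qquad g=\tilde R\,\ell,\qquad
\tau=\int_0^Tg\,dT=\int_0^t\frac{\tilde R}{\ell}\,dt .
\end{equation}
The standard lens transformation
\begin{equation}\label{lens}
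\Phi=\ell^{-1/2}\exp\Big(\tfrac12\int_0^t\gamma+\frac{i\ell_tz^2}{2\ell}-i\tau\Big)\,q(T,x)
\end{equation}
turns Eq.~\eqref{gp} into
\begin{equation}\label{q}
iq_T+\tfrac12q_{xx}+g(T)(1-|q|^2)q=0 .
\end{equation}

We consider solutions of finite energy
\[
\mathcal E=\tfrac12\int\big(|q_x|^2+g\rho^2\big)dx,\qquad \rho=|q|^2-1 .
\]
Every finite-energy datum $q_0$ has a unique solution in $q_0+C_TH^1$, defined as long as $g$ is. This is proved for constant $g$ in Refs.~\cite{Zhidkov,Gerard}. The same contraction argument applies here, and $\mathcal E_T=\frac12g_T\int\rho^2dx$ supplies the a priori bound. Smoothness and rapid approach to the limits at $x=\pm\infty$ are preserved. With $J=\Im(\bar qq_x)$, the local conservation laws are
\begin{equation}\label{laws}
\rho_T+J_x=0,\qquad
J_T+\big(g\rho+|q_x|^2+\tfrac12g\rho^2-\tfrac14\rho_{xx}\big)_x=0 .
\end{equation}

\subsection{The Riccati condition and the mismatch}

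The condition used in Ref.~\cite{RML} is
\[
(\tilde R_t/\tilde R)_t-(\tilde R_t/\tilde R)^2=\Omega^2 .
\]
It says that $1/\tilde R$ is a possible choice of $\ell$, and for that choice $g$ is constant. We measure the failure of this condition by
\begin{equation}
\chi=\frac{d\ln g}{d\ln\tau},\qquad \kappa=\frac12\frac{d\ln g}{d\tau}=\frac{\chi}{2\tau}.
\end{equation}
Thus the dark solitons of Ref.~\cite{RML} have $\chi\equiv0$.

\section{Dark soliton solutions}\label{s3}

\subsection{Main results}

Fix $u\in(-1,1)$, the soliton speed in units of the sound speed, and set
\[
s=\sqrt{1-u^2},\qquad U(y)=f(y)+iu,\qquad f(y)=s\tanh(sy).
\]
Primes denote $y$ derivatives and dots denote $\tau$ derivatives. Note that
\[
f'=s^2-f^2=1-|U|^2,\qquad f''=-2ff'.
\]
Given a centre $a$ and a phase $\theta$, write
\begin{equation}\label{dec}
q=e^{i\theta}w(\tau,y),\qquad y=\sqrt g\,(x-a),\qquad w=U+v,\qquad v=v_1+iv_2 .
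\end{equation}
The perturbations $r$ of the density and $m$ of the current are defined by
\[
\rho=-f'+r,\qquad j:=\Im(\bar ww')=-uf'+m .
\]
The local distance and the energy distance to the soliton are
\begin{equation}
d_0^2=\int f'|v|^2dy,\qquad d^2=\int\big(|v'|^2+r^2\big)dy+d_0^2 .
\end{equation}
We have
\begin{equation}\label{rm}
r'=2\Re(\bar wv')+2f'v_1,\qquad m=\Im(\bar wv')-f'v_2 .
\end{equation}
Together with $\|r\|_\infty^2\le2\|r\|_2\|r'\|_2$, these give, for $d\le1$,
\begin{equation}\label{elem}
|v(y)|\le C(1+|y|)^{1/2}d,\qquad \|r\|_{H^1}+\|r\|_\infty+\|m\|_2\le Cd .
\end{equation}

\begin{theorem}\label{t1}
Suppose that $\tau\to\infty$ as $t\to t_*$, that $\tau\dot\chi$ is bounded for large $\tau$, and that
\begin{equation}\label{hyp}
-2<\liminf_{\tau\to\infty}\chi\le\limsup_{\tau\to\infty}\chi<1+s .
\end{equation}
Then Eq.~\eqref{q} has a finite-energy solution for $0\le t<t_*$, and there are locally Lipschitz functions $a,\theta$, such that for large $\tau$
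\begin{equation}\label{rate}
d+\big|a_T/\sqrt g-u\big|+|\dot\theta|\le C\tau^{-1/2}.
\end{equation}
In particular, the corresponding solution of Eq.~\eqref{gp} satisfies, uniformly in $z$,
\begin{equation}\label{dens}
|\Phi|^2=\frac{e^{\int_0^t\gamma}}{\ell}\Big\{1-s^2\sech^2\Big[s\sqrt{\tilde R/\ell}\,(z-\ell a)\Big]+O(\tau^{-1/2})\Big\}.
\end{equation}
\end{theorem}

No smallness is required of $\chi$, and $g$ may tend to zero or to infinity.

\begin{theorem}\label{t2}
Let $g=g_0(T+T_0)^\alpha$ for $0\le T<\infty$, with $g_0,T_0>0$ and $\alpha>-1$. Fix $u\in(-1,1)$.
\begin{enumerate}
\item[(i)] A finite-energy solution with $d=O(\tau^{-1/2})$, for some continuous $a$ and $\theta$, exists if and only if $\alpha>-2/3$.
\item[(ii)] If $\alpha\ne0$, no finite-energy solution has $d=o(\tau^{-1/2})$.
\end{enumerate}
\end{theorem}

For this coupling $\chi\to\alpha/(1+\alpha)<1$ and $\tau\dot\chi\to0$. The existence part of Theorem~\ref{t2} is therefore a case of Theorem~\ref{t1}, and $\alpha=-2/3$ corresponds to the number $-2$ in \eqref{hyp}. The remaining assertions are proved in Appendix~\ref{aD}.

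\subsection{Equations for the soliton parameters}\label{mod}

When $d$ is small, we fix $a$ and $\theta$ by
\begin{equation}\label{orth}
\int f'v_1\,dy=0,\qquad \int yf'v_2\,dy=0 .
\end{equation}
The implicit function theorem applies. Indeed, variations of $a$ and $\theta$ change $v$ along $U'$ and $iU$, while $\int f'^2>0$ and $\int yff'=s$.

Put $b=a_T/\sqrt g$. Equation~\eqref{q} becomes
\begin{equation}\label{w}
\dot w=(b-\kappa y)w'-i\dot\theta w+\tfrac i2w''-i\rho w .
\end{equation}
Equivalently,
\begin{equation}\label{v}
\dot v=\mathcal Lv+(b-u)U'-i\dot\theta U-\kappa yU'+\mathcal N,
\end{equation}
where
\begin{align*}
\mathcal Lv&=uv'+\tfrac i2v''+if'v-2iU\Re(\bar Uv),\\
\mathcal N&=(b-u-\kappa y)v'-i\dot\theta v-i|v|^2U-irv .
\end{align*}
In terms of
\begin{equation}
D_1v=v_1'+2fv_1+2uv_2,\qquad D_2v=v_2''+2fv_2',
\end{equation}
the linear part reads
\begin{equation}\label{L}
\Re\mathcal Lv=uD_1v-\tfrac12v_2''-f'v_2,\qquad
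\Im\mathcal Lv=\tfrac12(D_1v)'-fD_1v .
\end{equation}

Differentiating \eqref{orth} in $\tau$ gives
\begin{align*}
(b-u)\int f'^2+2su\dot\theta&=-\int f'\Re(\mathcal Lv+\mathcal N),\\
2s\dot\theta&=-\int f'D_1v+2\int yf'\Im\mathcal N .
\end{align*}
Move the derivatives onto the decaying weights and use \eqref{elem}. For small $d$ and $|\kappa|$ we obtain
\begin{equation}\label{modeq}
|b-u|+|\dot\theta|\le Cd_0,\qquad
2s\dot\theta=-\int f'D_1v+O\big(d_0(d+|\kappa|)\big).
\end{equation}
Only pairings with rapidly decaying functions were used, so \eqref{modeq} holds for all finite-energy solutions with small $d$.

\subsection{Three estimates}

In the rest of this section and in Appendices~\ref{aA}--\ref{aC}, the hypotheses of Theorem~\ref{t1} hold. In particular $\kappa=O(\tau^{-1})$ and $\dot\kappa=O(\tau^{-2})$. We consider solutions that equal $U(\sqrt g\,x)$ at some instant. For these, $q-U(x)$ is a Schwartz function at all times, and conservation of $\int J\,dx$ gives
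\begin{equation}\label{mom}
\int m\,dy=0 .
\end{equation}
Constants $C$ and implied constants depend only on $u$ and $g$, unless a subscript indicates otherwise.

Let
\[
h=\mathcal E/\sqrt g-\int f'^2dy
\]
be the excess of the rescaled energy over that of the soliton. Its derivative is
\begin{equation}\label{hdot}
\dot h=\frac\kappa2\int\big(\rho^2-|w'|^2\big)
=\kappa\Big[-\int f'D_1v+\frac12\int\big(r^2-|v'|^2\big)-d_0^2\Big].
\end{equation}

\begin{lemma}\label{l1}
If $d$ is small and \eqref{orth} holds, then $|\int f'v_2|\le Cd^2$ and $C^{-1}d^2\le h\le Cd^2$.
\end{lemma}

The next lemma says that the perturbation spends little time near the core.

\begin{lemma}\label{l2}
For every $\varepsilon>0$ there is $L\ge1$ with the following property. If $A\ge1$, $\tau_1\ge\tau_0(\varepsilon,A)$, and $d^2\le A/\tau$ on $[\tau_1,\tau_1+L]$, then
\[
\frac1L\int_{\tau_1}^{\tau_1+L}d_0\,d\tau\le\varepsilon\,(A/\tau_1)^{1/2}.
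\]
\end{lemma}

By \eqref{hyp} we can fix $\nu\in(0,1)$ such that, for large $\tau$,
\begin{equation}\label{nu}
-2\nu\le\chi\le(1+s)\nu .
\end{equation}

\begin{lemma}\label{l3}
For every small $\varepsilon>0$ there are functionals $\mathcal H$ and $H\ge0$, both zero when $v=0$, and a constant $C_\varepsilon\ge1$ with the following property. If $d\le\varepsilon$ and $\tau$ is large, then
\[
|\mathcal H-H|\le C\mathcal R,\qquad
d^2\le C(H+\mathcal R),\qquad
-\dot{\mathcal H}\le\frac{\nu H+C\mathcal R}{\tau},
\]
where $\mathcal R=dd_0+\varepsilon d^2+C_\varepsilon/\tau$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t1}}

Choose $\tau_n\to\infty$, and let $q_n$ be the solution equal to $U(\sqrt g\,x)$ at $\tau=\tau_n$. We claim that there are $A$ and $\tau_0$, independent of $n$, such that
\begin{equation}\label{boot}
d^2\le A/\tau\qquad\text{on }[\tau_0,\tau_n].
\end{equation}
We shall choose $\varepsilon$ first, then $A$, and finally $\tau_0\ge L$.

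Assume \eqref{boot} on a subinterval $[\tau_1,\tau_n]$. Extend $d$, $d_0$ and $h$ by zero beyond $\tau_n$. By \eqref{hdot},
\begin{equation}\label{slow}
|\dot h|\le C\sqrt A\,\tau^{-3/2}.
\end{equation}
On $[\tau_n-L,\tau_n]$, this and Lemma~\ref{l1} give $d^2\le\varepsilon^2A/\tau$ once $\tau_0$ is large. On earlier windows of length $L$ we use Lemma~\ref{l2}. In both cases,
\begin{equation}\label{avg}
\frac1L\int_\tau^{\tau+L}\mathcal R\le\frac{C(\varepsilon A+C_\varepsilon)}{\tau},
\qquad \tau_1\le\tau\le\tau_n .
\end{equation}

Lemma~\ref{l3} gives
\[
-\frac{d}{d\tau}(\tau^\nu\mathcal H)\le C\tau^{\nu-1}\mathcal R,\qquad \mathcal H(\tau_n)=0 .
\]
Integrate from $\tau$ to $\tau_n$, one window at a time. Since $\nu<1$, the sum converges and
\[
\mathcal H(\tau)\le C(\varepsilon A+C_\varepsilon)/\tau .
\]
Now $d^2\le C(\mathcal H+C\mathcal R)$. Hence the mean of $d^2$ over $[\tau,\tau+L]$ obeys the same bound. By \eqref{slow}, $h$ varies by less than $1/\tau$ on this window when $\tau_0$ is large. Lemma~\ref{l1} then yields the pointwise estimate
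\[
d(\tau)^2\le C(\varepsilon A+C_\varepsilon)/\tau ,
\]
with $C$ independent of $\varepsilon$, $A$ and $n$. Choose $C\varepsilon\le1/4$ and $A\ge4CC_\varepsilon$. The result is $d^2\le A/(2\tau)$, and \eqref{boot} follows by continuity.

Translate each $q_n$ and rotate its phase so that $a_n=\theta_n=0$ at $\tau_0$. On compact time intervals the following bounds are uniform in $n$:
\begin{itemize}
\item $a_n$ and $\theta_n$ are Lipschitz, by \eqref{modeq};
\item $q_n$ is bounded in $L^\infty$, $\partial_xq_n$ in $L^2$, and $\partial_Tq_n$ in $H^{-1}$.
\end{itemize}
A subsequence of $(q_n,a_n,\theta_n)$ therefore converges locally uniformly. The limit $q$ solves \eqref{q} in distributions. It satisfies \eqref{rate} by lower semicontinuity and \eqref{modeq}.

The difference between $q$ and its value at $\tau_0$ is locally bounded in time with values in $H^1$. Gronwall's inequality in $L^2$ thus identifies $q$ with the solution of the Cauchy problem, which extends back to $t=0$. Finally, \eqref{dens} follows from \eqref{lens} and \eqref{elem}. \hfill$\square$

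\section{Time-independent confining potential}\label{s4}

Let $\Omega^2=\Omega_0^2$, $\ell=\cos\Omega_0t$ and $t_*=\pi/(2\Omega_0)$. The exact solutions of Ref.~\cite{RML} have $\tilde R=\sec\Omega_0t$. We take instead $\tilde R=\sec^n\Omega_0t$ with real $n$. Then
\[
T=\frac{\tan\Omega_0t}{\Omega_0},\qquad g=(1+\Omega_0^2T^2)^{(n-1)/2}.
\]
For $n>0$ we have $\chi\to(n-1)/n$ and $\tau\dot\chi\to0$. Theorem~\ref{t1} therefore gives dark solitons of every speed whenever $n>1/3$.

Their width is proportional to $\cos^{(n+1)/2}\Omega_0t$. If $\gamma=-\Omega_0\tan\Omega_0t$, the background density is constant. As in the integrable case, the construction ends at the focal time $t_*$, where $\ell$ vanishes.

\section{Expulsive potential}\label{s5}

Let $\Omega^2=-\Omega_0^2$, let $\gamma$ be constant, and let $\tilde R=R_0e^{\lambda t}$. On the contracting background $\ell=e^{-\Omega_0t}$, the Riccati condition requires $\lambda=\Omega_0$. For general $\lambda$,
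\[
g=R_0(1+2\Omega_0T)^\alpha,\qquad \alpha=\frac{\lambda-\Omega_0}{2\Omega_0}.
\]
Theorem~\ref{t2} gives dark solitons of every speed for
\begin{equation}
\lambda>-\Omega_0/3 .
\end{equation}
The width and the error $d$ are both $O(e^{-(\lambda+\Omega_0)t/2})$. For $-\Omega_0<\lambda\le-\Omega_0/3$, no finite-energy solution on this background converges at that rate.

\subsection{Case 1: $\gamma=0$, constant scattering length}

Here $\lambda=0$, which lies in the allowed range. An expulsive trap thus supports compressing dark solitons with no modulation at all.

\subsection{Case 2: $\gamma=-\Omega_0$, constant background density}

Write $R=R_0e^{\lambda_Rt}$, so that $\lambda_R=\lambda+\Omega_0$. The constant-depth soliton of Ref.~\cite{RML} needs $\lambda_R=2\Omega_0$ exactly. We find that every $\lambda_R>2\Omega_0/3$ is possible.

\section{Dark solitons in time-dependent harmonic traps}\label{s6}

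\subsection{Arbitrary modulation with constant gain}

Suppose that $\Omega^2$ is bounded and that $\omega=\ell_t/\ell$ satisfies $|\omega|\le\Omega_0$ for all $t\ge0$. Let $R$ and $\gamma>\Omega_0$ be constant.

The logarithmic derivative of $\tau_t=\tilde R/\ell$ is $\gamma-\omega\ge\gamma-\Omega_0$. Hence $\tau/\tau_t\le1/(\gamma-\Omega_0)$, and
\[
0\le\chi=(\gamma+\omega)\frac{\tau}{\tau_t}\le\frac{\gamma+\Omega_0}{\gamma-\Omega_0}.
\]
Since $\omega_t=-\Omega^2-\omega^2$ is bounded, so is $\tau\dot\chi=(\tau/\tau_t)\chi_t$. Theorem~\ref{t1} therefore applies when
\begin{equation}\label{gain}
\gamma>(1+2/s)\,\Omega_0 .
\end{equation}

This covers every continuous trap with $-\Omega_0^2\le\Omega^2(t)\le0$. Indeed, the solution with $\omega(0)=0$ stays in $0\le\omega\le\Omega_0$. It also covers the double modulated periodic trap of Ref.~\cite{RML}, for which $\omega$ is a sinusoid of amplitude $\Omega_0$. With no trap, any constant gain $\gamma>0$ is allowed.

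\subsection{Step-wise trap}

For $\Omega^2=-\frac12\Omega_0^2[1-\tanh(\Omega_0t/2)]$ we may take $\ell=\frac12(1+e^{-\Omega_0t})$, which converges exponentially to a constant. If $\tilde R=(1+t)^\alpha$ with $\alpha>-1$, then $\chi\to\alpha/(1+\alpha)$. If $\tilde R=e^{\lambda t}$ with $\lambda>0$, then $\chi\to1$. In both cases $\tau\dot\chi\to0$. Solitons of every speed therefore exist for all $\alpha>-2/3$ and all $\lambda>0$.

\begin{table}[ht]
\centering
\caption{Controls admitting dark solitons on the backgrounds used above.}
\medskip
\begin{tabular}{|l|l|l|l|}
\hline
Trap & $\tilde R$ & Riccati condition & Theorem~\ref{t1}\\
\hline
confining & $\sec^n\Omega_0t$ & $n=1$ & $n>1/3$\\
expulsive & $e^{\lambda t}$ & $\lambda=\Omega_0$ & $\lambda>-\Omega_0/3$\\
$-\Omega_0^2\le\Omega^2(t)\le0$ & $e^{\gamma t}$ & $\Omega^2\equiv-\gamma^2$ & $\gamma>(1+2/s)\Omega_0$\\
step-wise & $(1+t)^\alpha$ & never & $\alpha>-2/3$\\
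\hline
\end{tabular}
\end{table}

\section{Summary and conclusions}\label{s7}

Dark solitons of the time-dependent GP equation do not depend on the Riccati condition. They exist at every subsonic speed when the mismatch $\chi$ varies regularly and lies eventually in a compact subinterval of $(-2,1+s)$. Their relative depth converges even when the coupling changes by an unbounded factor. For power laws, the rate $\tau^{-1/2}$ is optimal and the lower limit $-2$ is sharp for existence at that rate.

Several questions are left open. We do not claim that the upper limit $1+s$ is optimal. Below the threshold we have not excluded convergence at a slower rate. We have proved existence, and not forward stability under general perturbations. Finally, the results concern Eq.~\eqref{gp}, which describes an experiment only while the one-dimensional approximation holds.

\appendix

\section{Expansion of the energy: proof of Lemma~\ref{l1}}\label{aA}

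Call a quadratic form in $v$ \emph{local} if its coefficients are $O(f')$ and each term contains at most one factor $v'$. A local form is $O(dd_0)$. It is also continuous under weak convergence in the Hilbert space $Y$ with norm $(\|v'\|_2^2+d_0^2)^{1/2}$, because $Y$ embeds compactly in $L^2(f'dy)$.

\emph{Momentum.} By \eqref{elem}, $|w|$ is bounded below on $|y|\ge1$. There let $\phi=\arg(w/U)$ be the continuous branch that is small at $y=\pm1$. Then
\begin{equation}\label{phi}
\phi'=\frac{m}{|w|^2}+\frac{uf'r}{|w|^2|U|^2},\qquad |w|^2=1-f'+r .
\end{equation}
Thus $m-\phi'$ equals $rm+O(r^2|m|)$, plus terms containing the factor $f'$.

Let $\zeta$ be a smooth cutoff, equal to $0$ on $|y|\le1$ and to $1$ on $|y|\ge2$. Expanding $\int[m-(\zeta\phi)']$ to second order gives
\begin{equation}\label{mexp}
\int m=[\phi]_{-\infty}^{\infty}-2\int f'v_2+\int rm+Q(v)+O(d^3),
\end{equation}
with $Q$ local. The linear term has exponentially decaying coefficients, so it can be identified using small $v\in C_c^\infty$. For such $v$ we have $[\phi]=0$ and $\int m=-2\int f'v_2+\int\Im(\bar vv')$.

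For our solutions $w/U$ has the same limit at both ends, so $[\phi]\in2\pi\mathbb Z$. Equations \eqref{mom} and \eqref{mexp} show that $[\phi]=O(d)$. Hence $[\phi]=0$, and $\int f'v_2=O(d^2)$.

\emph{Energy.} Direct expansion gives
\[
h=-2u\int f'v_2+\tfrac12\int(|v'|^2+r^2)-d_0^2 .
\]
Combining this with \eqref{mexp} and \eqref{rm}, whenever $[\phi]=0$ we have
\begin{equation}\label{hexp}
h-u\int m=\int\Big[\tfrac12|v'|^2+\tfrac12r^2-ur\Im(\bar wv')\Big]+Q_1(v)+O(d^3),
\end{equation}
with $Q_1$ local. This proves $h\le Cd^2$. Since $|w|^2\le1+Cd$ and $|u|<1$, the integrand is at least $C^{-1}(|v'|^2+r^2)$.

Let $S(v)$ be the quadratic part of the right side of \eqref{hexp}. It is obtained by replacing $w$ with $U$ and $r$ with $r_1=2\Re(\bar Uv)$. For $v\in C_c^\infty$, expansion of the left side and integration by parts give
\begin{align}
S(v)&=\int\Big[\tfrac12|v'|^2+\tfrac12r_1^2-f'|v|^2+2uv_2v_1'\Big]\notag\\
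&=\int\Big[\tfrac12(D_1v)^2+\tfrac12v_2'^2-f'v_2^2\Big].\label{S}
\end{align}
The last expression equals $S(v)$ for all $v\in Y$ with $r_1\in L^2$. Indeed, Hardy's inequality gives $v/(1+|y|)\in L^2$, so cutting off and smoothing shows that $C_c^\infty$ is dense in this space.

The substitution $\sigma=\tanh(sy)$ turns the last two terms of \eqref{S} into the Legendre form, whose first eigenvalues are $0$ and $2$. Therefore
\[
\int f'v_2=0\quad\Longrightarrow\quad\int v_2'^2\ge2\int f'v_2^2,
\]
with equality only for multiples of $f$.

Suppose that the lower bound on $h$ fails. Then there is a sequence with $d_n\to0$ and $h_n\le o(d_n^2)$. Along a subsequence, $v^{(n)}/d_n$ converges to some $v$, weakly in $Y$ and locally uniformly. Also $r^{(n)}/d_n$ converges weakly in $L^2$ to $2\Re(\bar Uv)$. The integrand in \eqref{hexp} is nonnegative and convex in $(v',r)$, so lower semicontinuity gives $S(v)\le0$.

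The limit satisfies \eqref{orth} and $\int f'v_2=0$. Hence $v_2$ is a multiple of $f$ and $D_1v=0$. The conditions \eqref{orth} first force $v_2=0$. Then $v_1$ is a multiple of $f'$, and they force $v_1=0$. Consequently $d_0=o(d_n)$ along the sequence, and \eqref{hexp} gives $h_n\ge C^{-1}d_n^2$. This is a contradiction. \hfill$\square$

\section{Escape of radiation: proof of Lemma~\ref{l2}}\label{aB}

We use a factorization of the linearized operator. Transformations of this kind appear in Refs.~\cite{BGS,HM1} and, for both black and gray solitons, in the work of Kowalczyk and Martel \cite{KM}. We claim no novelty for the identities themselves.

From \eqref{L} and $f'+f^2=s^2$, direct differentiation gives
\[
D_1\mathcal L=\partial_y\big(2uD_1-\tfrac12D_2\big),\qquad
D_2\mathcal L=\partial_y\big(\tfrac12\partial_y^2-2s^2\big)D_1 .
\]
Both $D_1$ and $D_2$ annihilate $U'$ and $iU$. Put
\[
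c(k)=\sqrt{1+k^2/4},\qquad D_\pm=\big(u\pm c(-i\partial_y)\big)D_1-\tfrac12D_2 .
\]
Then
\[
D_\pm\mathcal L=i\omega_\pm(-i\partial_y)D_\pm,\qquad \omega_\pm(k)=k\big(u\pm c(k)\big).
\]
The functions $\omega_\pm$ are smooth and monotone, with $|d\omega_\pm/dk|\ge1-|u|$.

Let $\hat\varphi\in C_c^\infty(\mathbb R)$ and $\varphi_\sigma=e^{-i\sigma\omega_\pm(-i\partial_y)}\varphi$. For $|\sigma|\le L$ these functions form a bounded set of Schwartz functions. By \eqref{v}, \eqref{elem} and \eqref{modeq}, for $0\le\sigma\le L$,
\[
\langle D_\pm v(\tau_1+\sigma),\varphi\rangle
=\langle D_\pm v(\tau_1),\varphi_\sigma\rangle+O_{L,\varphi}(A/\tau_1).
\]

We have $D_1v=v_1'+r-|v|^2$. The term $|v|^2$ contributes another $O_{L,\varphi}(A/\tau_1)$. What remains of $D_\pm v(\tau_1)$ has $H^{-1}$ norm $O(d)$. Change variables from $k$ to $\omega_\pm$ and apply Plancherel's theorem in $\sigma$. The pairing of this remainder with $\varphi_\sigma$ then has $L^2(d\sigma)$ norm at most $C_\varphi d$, independently of $L$. Therefore
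\begin{equation}\label{pair}
\frac1L\int_{\tau_1}^{\tau_1+L}|\langle D_\pm v,\varphi\rangle|\,d\tau
\le C_\varphi\Big(\frac{A}{L\tau_1}\Big)^{1/2}+C_{L,\varphi}\frac A{\tau_1}.
\end{equation}

The functionals $\langle D_\pm v,\varphi\rangle$, together with $\int f'v_1$, $\int f'v_2$ and $\int yf'v_2$, are continuous on $Y$. They also separate points. If all vanish, then $D_1v=D_2v=0$. The equation $D_2v=0$ gives $v_2=C_1+C_2f$, and the two integrals of $v_2$ force $v_2=0$. Then $v_1=C_3f'$, and the remaining integral forces $C_3=0$.

Since $Y$ embeds compactly in $L^2(f'dy)$, there are finitely many test functions $\varphi^{(i)}$ such that, under \eqref{orth},
\[
d_0\le\tfrac\varepsilon3\,d+C_\varepsilon\Big(\sum_{i,\pm}|\langle D_\pm v,\varphi^{(i)}\rangle|+\Big|\int f'v_2\Big|\Big).
\]
Otherwise a sequence of counterexamples, normalized in $Y$, would have a nonzero weak limit annihilated by a countable dense family of these functionals. Now apply \eqref{pair} and Lemma~\ref{l1}. Choosing first $L$ and then $\tau_0$ large proves the lemma. \hfill$\square$

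\section{The corrected energy: proof of Lemma~\ref{l3}}\label{aC}

Hats denote the unitary Fourier transform in $y$. Put
\[
e=\tfrac12\big(|\hat m|^2+c^2|\hat r|^2\big),\qquad
\Pi=\hat r\,\overline{\hat m},\qquad
W=\tfrac12\int f'|v'|^2dy .
\]
Note that $|\Pi|\le e/c$. By \eqref{rm} and $1-|w|^2=f'-r$,
\begin{equation}\label{kin}
\int|v'|^2=\int\big(m^2+\tfrac14r'^2\big)+2W+O(dd_0+d^3).
\end{equation}
Thus \eqref{hexp} becomes
\begin{equation}\label{hF}
h=\int(e-u\Re\Pi)\,dk+W+O(dd_0+d^3).
\end{equation}
Similarly, \eqref{hdot} and \eqref{modeq} become
\begin{equation}\label{hF2}
\dot h=2s\kappa\dot\theta+\kappa\Big[\int(|\hat r|^2-e)\,dk-W\Big]+O(\mathcal R/\tau).
\end{equation}
Here and below we use $d^3\le\varepsilon d^2$. We also absorb any term $O_\varepsilon(\tau^{-1/2}d)$ into $\varepsilon d^2+C_\varepsilon/\tau$. We add three corrections to $h$.

\subsection{The phase in the shelf}

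The term $\kappa\dot\theta$ in \eqref{hF2} is linear in the perturbation and is too large to estimate directly. Take $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$, and define
\[
\Theta=\frac1\tau\int\psi(y/\tau)\,\phi(y)\,dy .
\]
Equation~\eqref{phi} gives $|\phi|\le C\sqrt y\,d$ for $y\ge1$, so $|\Theta|\le C\sqrt\tau\,d$. From \eqref{w},
\[
\dot\phi=-\dot\theta+(b-\kappa y)\Im\frac{w'}w
+\tfrac12\Re\Big[\Big(\frac{w'}w\Big)'+\Big(\frac{w'}w\Big)^2\Big]-\rho .
\]
On $[\tau,2\tau]$ the coefficient $\kappa y$ is bounded, and $w'$ and $\rho$ have $L^2$ norms $O(d+e^{-s\tau})$. One integration by parts gives
\[
\dot\Theta=-\dot\theta+O(\tau^{-1/2}d+\tau^{-1}).
\]
Consequently
\begin{equation}\label{Th}
\kappa\Theta=O(\mathcal R),\qquad
\frac{d}{d\tau}(\kappa\Theta)=-\kappa\dot\theta+O(\mathcal R/\tau).
\end{equation}

\subsection{Long and short waves}

In the variables \eqref{dec}, the laws \eqref{laws} read
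\begin{align*}
\dot r+(\kappa y-b)r'+m'&=\kappa yf''+F_1',\\
\dot m+\kappa m+(\kappa y-b)m'+r'-\tfrac14r'''&=F_2',
\end{align*}
where
\[
F_1=-(b-u)f',\qquad
F_2=u(\kappa y-b+u)f'-2f'v_1'+f'r-|v'|^2-\tfrac12r^2 .
\]
By \eqref{modeq}, these sources satisfy
\begin{equation}\label{F}
\|F_i\|_1\le C(d+|\kappa|),\qquad \|F_i\|_{H^{-2}}\le C(d_0+d^2+|\kappa|).
\end{equation}
Taking Fourier transforms gives
\begin{equation}\label{Pi}
\dot\Pi=\kappa\,\partial_k(k\Pi)+ik\big(c^2|\hat r|^2-|\hat m|^2\big)+\Sigma,
\end{equation}
with
\[
\Sigma=\kappa\,\widehat{yf''}\,\overline{\hat m}
+ik\big(\hat F_1\overline{\hat m}-\hat r\,\overline{\hat F_2}\big).
\]

Choose an even $\mu_0\in C_c^\infty$ such that $0\le\mu_0\le1$, $\mu_0(\xi)=1$ for $|\xi|\le1/\varepsilon$, and $|\xi\,d\mu_0/d\xi|\le\varepsilon$. Define
\[
\mu=\mu_0(\tau k),\qquad \varpi=\frac{1-\mu}{2kc^2},\qquad
M=\int\mu\Re\Pi\,dk,\qquad B=\int\varpi\Im\Pi\,dk .
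\]
The quantity $M$ is the momentum of the long waves. The quantity $B$ is a virial for the short ones.

In $\dot M$, the second term of \eqref{Pi} does not contribute. The terms containing $\dot\mu$ and $\kappa k\partial_k\mu$ are $O(\varepsilon d^2/\tau)$. Since $\mu$ is supported in $|k|\le C_\varepsilon/\tau$, the first bound in \eqref{F} gives $\int\mu|\Sigma|=O_\varepsilon(\tau^{-3/2}d)$. Hence
\begin{equation}\label{M}
\dot M=O(\mathcal R/\tau).
\end{equation}

For $B$ we use
\[
|\varpi|+\tau|\dot\varpi|+|k\partial_k\varpi|\le C\varepsilon\tau,\qquad \|\varpi\|_2\le C\sqrt\tau .
\]
Together with the second bound in \eqref{F}, these give
\[
\int|\varpi\Sigma|\le C\big[\tau^{-1/2}d+d(d_0+d^2)\big].
\]
It follows from \eqref{Pi} that
\begin{equation}\label{B}
B=O(\varepsilon\tau d^2),\qquad
\dot B=\int(1-\mu)\big(|\hat r|^2-e/c^2\big)dk+O(\mathcal R).
\end{equation}

\subsection{The growth rate}

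Define
\[
\mathcal H=h+2s\kappa\Theta+uM-\kappa B,\qquad
H=\int\big[\mu e+(1-\mu)(e-u\Re\Pi)\big]dk+W .
\]
Equations \eqref{hF}, \eqref{Th} and \eqref{B} give $\mathcal H=H+O(\mathcal R)$. We have $H\ge(1-|u|)(\int e+W)$, so \eqref{kin} gives $d^2\le C(H+\mathcal R)$.

Combining \eqref{hF2}, \eqref{Th}, \eqref{M} and \eqref{B}, we find
\[
\dot{\mathcal H}=\kappa G+O(\mathcal R/\tau),\qquad
G=\int\big[\mu(|\hat r|^2-e)-(1-\mu)(1-c^{-2})e\big]dk-W .
\]
To compare $G$ with $H$, note that
\[
\big||\hat r|^2-e\big|\le e,\qquad e-u\Re\Pi\ge(1-|u|/c)\,e ,
\]
and that
\[
\frac2{1+s}\Big(1-\frac{|u|}c\Big)-\Big(1-\frac1{c^2}\Big)
=\Big(\frac1c-\frac{|u|}{1+s}\Big)^2\ge0 .
\]
Therefore
\[
-\frac2{1+s}\,H\le G\le H .
\]
Since $\kappa=\chi/(2\tau)$, condition \eqref{nu} gives $-\kappa G\le\nu H/\tau$ for either sign of $\kappa$. \hfill$\square$

\section{The threshold: proof of Theorem~\ref{t2}}\label{aD}

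Shift the origin of $T$ so that $g=g_0T^\alpha$, and let $X=\int_0^T\sqrt g\,dT$. The scaling $(T,x)\mapsto(\sigma^2T,\sigma x)$ lets us adjust $g_0$ so that
\[
\sqrt g=X^p,\qquad p=\frac\alpha{2+\alpha}\in(-1,1).
\]
Then $\tau\sim X^{1+p}/(1+p)$, and $\alpha\le-2/3$ means $p\le-1/2$.

Suppose that a finite-energy solution has $d=O(\tau^{-1/2})$. For large $\tau$ we may impose \eqref{orth}, which changes $d$ by at most a constant factor. By \eqref{modeq}, $a=uX+o(X)$.

\emph{A test identity.} Let $F(\xi,\eta)$ be smooth for $\xi>0$ and Schwartz in $\eta$, and let it solve
\begin{equation}\label{epd}
F_{\xi\xi}+\frac p\xi F_\xi=F_{\eta\eta}.
\end{equation}
For large $\Lambda$ put $\xi=X/\Lambda$ and $\eta=x/\Lambda$. As a function of $T$ and $x$, $F$ then satisfies $F_{TT}=gF_{xx}$. Define
\[
I=\Lambda\int(JF_x-\rho F_T)\,dx=\int(jF_\eta-\rho F_\xi)\,dy .
\]
The laws \eqref{laws} give
\begin{equation}\label{I}
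\frac{dI}{d\xi}=\int\big(|w'|^2+\tfrac12\rho^2\big)F_{\eta\eta}\,dy
-\frac1{4\Lambda^2g}\int\rho F_{\eta\eta\eta\eta}\,dy .
\end{equation}
The last term is at most $C(\Lambda\sqrt g)^{-3/2}\|F_{\eta\eta\eta\eta}\|_{L^2_\eta}$. For fixed $X_0$ and $K$, the quantity $\Lambda\sqrt g$ tends to infinity uniformly on $X_0\le X\le K\Lambda$. The first term is bounded by $C\|F_{\eta\eta}\|_\infty$. For fixed $\xi>0$ it tends to $2s^3F_{\eta\eta}(\xi,u\xi)$ as $\Lambda\to\infty$, because $\frac32\int f'^2=2s^3$.

Split $I=I_{\rm sol}+I_{\rm rad}$, where $I_{\rm rad}=\int(mF_\eta-rF_\xi)\,dy$. For fixed $\xi>0$,
\[
I_{\rm sol}=\int f'(F_\xi-uF_\eta)\,dy\longrightarrow2s\,(F_\xi-uF_\eta)(\xi,u\xi).
\]
By \eqref{elem},
\begin{equation}\label{rad}
|I_{\rm rad}|\le C\sqrt\tau\,d\;\xi^{-1/2}\big(\|F_\xi\|_{L^2_\eta}+\|F_\eta\|_{L^2_\eta}\big).
\end{equation}
Along the line $\eta=u\xi$, Eq.~\eqref{epd} gives
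\[
\frac d{d\xi}(F_\xi-uF_\eta)=s^2F_{\eta\eta}-\frac p\xi F_\xi .
\]
Integrating \eqref{I} and subtracting the soliton part, we obtain
\begin{equation}\label{src}
\lim_{\Lambda\to\infty}\big[I_{\rm rad}(\xi_2)-I_{\rm rad}(\xi_1)\big]
=2sp\int_{\xi_1}^{\xi_2}F_\xi(\xi,u\xi)\,\frac{d\xi}\xi .
\end{equation}

\emph{Optimality of the rate.} If $d=o(\tau^{-1/2})$, the left side of \eqref{src} vanishes by \eqref{rad}. Choose $F$ with $F_\xi(1,u)\ne0$, and take a short interval around $\xi=1$. This forces $p=0$ and proves part (ii).

\emph{Nonexistence for $p\le-1/2$.} Let $\beta=(1-p)/2$ and $\mathcal Y(\sigma)=\sigma^\beta J_\beta(\sigma)$, where $J_\beta$ is the Bessel function. Take a nonzero $\hat\varphi\ge0$ in $C_c^\infty(1,2)$. Then
\[
F(\xi,\eta)=\int\hat\varphi(k)\,\mathcal Y(k\xi)\,e^{ik\eta}\,dk
\]
solves \eqref{epd}. In both $L^2_\eta$ and $L^\infty_\eta$, the Bessel asymptotics give:
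\begin{itemize}
\item as $\xi\to0$, every $\eta$ derivative of $F$ is $O(\xi^{1-p})$, and $F_\xi=O(\xi^{-p})$;
\item as $\xi\to\infty$, both $F_\xi$ and $F_\eta$ are $O(\xi^{-p/2})$.
\end{itemize}

At a fixed time $X_0$, the functions $j$ and $\rho$ belong to $L^2$, and $F$ contains only $y$-frequencies of size $O(1/\Lambda)$. Hence
\[
|I(X_0/\Lambda)|\le C\Lambda^{p-1/2}+C\Lambda^{p+1/2}\,\|\hat\rho\|_{L^2(|k|\le C/\Lambda)}\longrightarrow0 .
\]
This is where finite energy and $p\le-1/2$ are used.

Integrate \eqref{I} from $X_0/\Lambda$ to $K$ and apply dominated convergence. Since $F_\xi$ and $F_\eta$ vanish at $\xi=0$, the computation leading to \eqref{src} now gives
\begin{equation}\label{last}
\lim_{\Lambda\to\infty}I_{\rm rad}(K)
=2sp\int\hat\varphi(k)\,k\int_0^{kK}\sigma^{\beta-1}J_{\beta-1}(\sigma)\,e^{iu\sigma}\,d\sigma\,dk .
\end{equation}
By \eqref{rad}, the left side is $O(K^{-(1+p)/2})$, which tends to zero as $K\to\infty$.

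On the right side, the inner integral converges as $K\to\infty$, because $3/4\le\beta<1$ and $|u|<1$. We evaluate it from the Laplace transform \cite[Sec.~13.2]{Watson}
\[
\int_0^\infty e^{-\delta\sigma}\sigma^nJ_n(\sigma)\,d\sigma
=\frac{2^n\,\Gamma(n+\frac12)}{\sqrt\pi\,(1+\delta^2)^{n+1/2}},
\qquad \Re\delta>0,\quad n>-\tfrac12 .
\]
Letting $\delta\to-iu$ and applying Abel's theorem gives the value
\[
2^{\beta-1}\pi^{-1/2}\,\Gamma(-p/2)\,s^{p}>0 .
\]
The right side of \eqref{last} therefore has a nonzero limit. This contradiction proves part (i). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Burger} S. Burger et al., Phys. Rev. Lett. 83 (1999) 5198.
\bibitem{Becker} C. Becker et al., Nature Phys. 4 (2008) 496.
\bibitem{RML} S. Rajendran, P. Muruganandam, M. Lakshmanan, Physica D 239 (2010) 366; arXiv:0812.5073.
\bibitem{PTK} V. M. P\'erez-Garc\'ia, P. J. Torres, V. V. Konotop, Physica D 221 (2006) 31.
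\bibitem{SHB} V. N. Serkin, A. Hasegawa, T. L. Belyaeva, Phys. Rev. Lett. 98 (2007) 074102.
\bibitem{Gurses} M. G\"urses, arXiv:0704.2435.
\bibitem{Kundu} A. Kundu, Phys. Rev. E 79 (2009) 015601.
\bibitem{ZLC} D. Zhao, H.-G. Luo, H.-Y. Chai, Integrability of the Gross--Pitaevskii equation with Feshbach resonance management, arXiv:0808.3865.
\bibitem{Suslov} S. K. Suslov, On integrability of nonautonomous nonlinear Schr\"odinger equations, arXiv:1012.3661.
\bibitem{KLM} E. Kengne, W.-M. Liu, B. A. Malomed, Spatiotemporal engineering of matter-wave solitons in Bose--Einstein condensates, arXiv:2011.01849.
\bibitem{KY} Yu. S. Kivshar, X. Yang, Phys. Rev. E 49 (1994) 1657.
\bibitem{ANHF} M. J. Ablowitz, S. D. Nixon, T. P. Horikis, D. J. Frantzeskakis, Perturbations of dark solitons, arXiv:1008.3756.
\bibitem{IPT} Integrable perturbation theory for dark solitons of the defocusing nonlinear Schr\"odinger equation, arXiv:2512.20585.
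\bibitem{BGS} F. B\'ethuel, P. Gravejat, D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation, arXiv:1212.5027.
\bibitem{GS} P. Gravejat, D. Smets, Proc. London Math. Soc. 111 (2015) 305.
\bibitem{HM1} J. Holmer, N. Malik, Direct virial estimates and asymptotic stability of gray solitons, arXiv:2611.40174.
\bibitem{HM2} J. Holmer, N. Malik, Effective dynamics of gray solitons in a slowly varying momentum field, arXiv:2611.40193.
\bibitem{BV} V. Banica, L. Vega, J. Eur. Math. Soc. 14 (2012) 209.
\bibitem{Merle} F. Merle, Commun. Math. Phys. 129 (1990) 223.
\bibitem{Zhidkov} P. E. Zhidkov, Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory, Lecture Notes in Mathematics 1756, Springer, 2001.
\bibitem{Gerard} P. G\'erard, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006) 765.
\bibitem{KM} M. Kowalczyk, Y. Martel (2025), proof of the Liouville theorem for black and gray solitons by factorization, as described in Sec.~1.1 of Ref.~\cite{HM1}.
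\bibitem{Watson} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
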